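\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\textnormal{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\textnormal{def}}
\newcommand{\sm}{\textnormal{sm}}
\newcommand{\head}[1]{\smallskip\noindent{\bf\boldmath #1.} \ }
\newcommand{\case}[1]{\smallskip\noindent{\bf\boldmath #1:} }

\begin{document}

\title{\Large $k$-connected spanning subgraphs with at most $\bigl(1+\frac{1-\gamma}{k}\bigr)\opt$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an absolute constant $\gamma>0$ and all sufficiently large $k$, we give a randomized
$(1+\frac{1-\gamma}{k})$-approximation algorithm for the smallest $k$-vertex-connected spanning subgraph
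of a graph or digraph, where $k$ is part of the input. Thus the ratio $1+\frac1k$ of Cheriyan and Thurimella
is not optimal, even asymptotically. On the way we prove that every extreme point of the standard
linear relaxation has only $O(n)$ fractional coordinates.
\end{abstract}

\section{Introduction}

In the $k$-vertex-connected spanning subgraph problem ($k$VC) we are given an integer $k$ and a simple
$k$-vertex-connected graph or digraph $G$ on $n>k$ vertices. The task is to keep as few edges as possible
without losing $k$-vertex-connectivity. We write $\opt(G)$ for this minimum.

We prove that there are absolute constants $\gamma>0$ and $k_0$ and a randomized polynomial-time algorithm
that, whenever $k\ge k_0$, returns a solution with at most $(1+\frac{1-\gamma}{k})\opt(G)$ edges in expectation.
No relation between $k$ and $n$ is assumed, and the guarantee also holds with the value of the standard linear
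program in place of $\opt(G)$. Our $\gamma$ is very small and our $k_0$ is very large; for small $k$, including $k=2$,
we obtain nothing new.

\head{Previous work}
In 1996 Cheriyan and Thurimella \cite{CT} gave a $(1+\frac1k)$-approximation for graphs and digraphs.
They compute a smallest subgraph of minimum degree $k-1$ and add an inclusionwise minimal set of edges that makes
it $k$-connected. Theorems of Mader \cite{Mader72,Mader85} bound the number of added edges.
Nutov \cite{Nutov} refined the analysis, with the same worst case.

For $k=2$ in undirected graphs this ratio is $\frac32$. Heeger and Vygen \cite{HV} went below it, reaching $\frac{10}{7}$
with ear-decompositions. Bosch-Calvo, Grandoni and Jabal Ameli \cite{BGJ} then obtained $\frac43$. The present record is
$\frac97+\varepsilon$, due to Jabal Ameli \cite{JA} in combination with an algorithm of Noguchi and Terao.
These methods are specific to $k=2$, and we know of no published improvement on $1+\frac1k$ for any $k\ge3$.

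Edge-connectivity is better understood. Gabow, Goemans, Tardos and Williamson \cite{GGTW} and Gabow and
Gallagher \cite{GG} round an extreme point of a linear program, and the latter reach $1+\frac1{2k}+O(k^{-2})$ in simple
undirected graphs. Both use that such a point has $O(n)$ fractional coordinates, because it is determined by a laminar
family of cuts. The set-pair relaxation of Frank and Jord\'an \cite{FJ} for vertex-connectivity has a more complicated
structure \cite{CVV}, and iterated rounding performs badly on it \cite{ACL}. Very recently Belgi and Nutov \cite{BN}
showed that it can be rounded at a constant-factor loss for arbitrary costs. We use their result as a subroutine.

It was thus left open whether the improvement in \cite{HV} is peculiar to $k=2$, or whether a fixed fraction of the error
term $\frac1k$ can be saved however large $k$ is. We show that it can.

\head{Our approach}
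Consider an undirected graph. Compared with a $k$-regular optimum, the algorithm of \cite{CT} first saves half an edge per
vertex and then spends up to one edge per vertex. We arrange that a constant fraction of the vertices neither save nor spend.
\begin{itemize}
\item[1.] We solve the linear program. Its solution has $O(n)$ fractional coordinates (Section~\ref{sec:sparse}), so nearly all
edges with small values can be dispensed with.
\item[2.] We choose a random set of vertices, called pins, and fix their edges in advance (Section~\ref{sec:alg}).
\item[3.] We extend these edges to a smallest subgraph of minimum degree $k-1$ and complete it as in \cite{CT}.
\end{itemize}
A form of Mader's theorem (Section~\ref{sec:critical}) shows that the completion spends almost nothing at the pins.
It remains to show that a pin makes the subgraph in step 3 only about half an edge larger. For this we construct a fractional
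subgraph (Section~\ref{sec:frac}) and round it (Section~\ref{sec:round}). The Appendix shows that no analysis against the same
linear program can give a ratio below $1+\frac1{2k}-O(k^{-2})$.

\section{Ports and pairs}

From now on, $k$-connected means $k$-vertex-connected. The following language covers graphs and digraphs at once.

\begin{definition}
The \emph{ports} of a graph are its vertices, and any two distinct ports are \emph{compatible}.
A digraph has two ports $v^+$ and $v^-$ for each vertex $v$. The ports $u^+$ and $v^-$ are compatible if $u\ne v$, no other
ports are compatible, and an arc from $u$ to $v$ is regarded as an edge joining $u^+$ and $v^-$.
A \emph{pair} $(A,B)$ consists of two nonempty sets of ports such that every port in $A$ is compatible with every port in $B$.
\end{definition}

So $G$ is a simple graph with edge set $E$ on $N\in\{n,2n\}$ ports, and each port is compatible with exactly $n-1$ others.
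Degrees, circuits and the sets $\delta(v)$ of incident edges refer to this graph. Put $D:=n-k$.
A spanning subgraph is $k$-connected if and only if it has an edge between $A$ and $B$ for every pair with $|A|+|B|>D$.
It suffices to check the pairs with $|A|+|B|=D+1$.

For $x\in\mathbb R^E$ let $x(A,B)$ be the sum of $x_e$ over the edges between $A$ and $B$, and let $x_{uv}:=0$ if $uv$ is not an edge.
The set-pair relaxation \cite{FJ}, also called the biset relaxation, minimizes over the polytope
\[
P(G)\ :=\ \bigl\{x\in[0,1]^E:\ x(A,B)\ge |A|+|B|-D\text{ for all pairs }(A,B)\bigr\}.
\]
Its integral points are the $k$-connected spanning subgraphs. An optimum extreme point can be found in polynomial time, because the
constraints can be separated by minimum cut computations. Taking $A=\{v\}$ and all ports compatible with $v$ as $B$ gives $x(\delta(v))\ge k$. Hence
\begin{equation}\label{eq:L}
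\opt(G)\ \ge\ L:=\min\{x(E):x\in P(G)\}\ \ge\ \tfrac12kN .
\end{equation}

\begin{proposition}[Belgi and Nutov {\cite[Theorem 1]{BN}}]\label{prop:BN}
Given $k$, a simple $k$-connected graph or digraph $G$ and nonnegative edge costs, one can compute in polynomial time a
$k$-connected spanning subgraph whose cost is at most $23$ times the minimum cost of a point of $P(G)$.
\end{proposition}

\section{Critical edges}\label{sec:critical}

\begin{definition}
Let $H$ be $k$-connected. An edge $e\in\delta_H(p)$ is \emph{critical at $p$} if there is a pair $(A,B)$ with $p\in A$,
$|A|\le|B|$ and $|A|+|B|=D+1$ such that $e$ is the only edge of $H$ between $A$ and $B$.
\end{definition}

If $H-e$ is not $k$-connected, then $e$ is critical at one or both of its ends. An edge that is critical at $p$ in $H$ is also
critical at $p$ in every $k$-connected spanning subgraph of $H$. The next lemma is the core of Mader's theorems
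\cite{Mader72,Mader85}. We include a proof because we need this particular form.

\begin{lemma}\label{lem:mader}
If $H$ is $k$-connected and $p$ has degree at least $k+1$ in $H$, then at most one edge is critical at $p$.
\end{lemma}

\begin{proof}
Suppose that $pq$ and $pq'$ are distinct edges critical at $p$, with pairs $(A,B)$ and $(A',B')$. Then $q\notin B'$ and $q'\notin B$.
At most $D-2$ ports are compatible with $p$ and not adjacent to it. They include $B\setminus\{q\}$ and $B'\setminus\{q'\}$, whose sizes
sum to at least $D-1$. Therefore $B\cap B'\neq\emptyset$ and $|B\cup B'|\le D$.

No edge of $H$ joins $A\cup A'$ to $B\cap B'$, so $|A\cup A'|+|B\cap B'|\le D$. It follows that
$|A\cap A'|+|B\cup B'|\ge D+2$, and in particular $|A\cap A'|\ge2$. But then $((A\cap A')\setminus\{p\},\,B\cup B')$ is a pair
of total size more than $D$ with no edge between its sides, a contradiction.
\end{proof}

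\section{Extreme points are nearly integral}\label{sec:sparse}

The tight pairs of an extreme point need not be spanned by one laminar family. We uncross only pairs that have a port $r$ in common,
bound their rank by $O(D)$, and average over $r$. The fact that a port has fewer than $D$ non-neighbours is also used, in a different
way, in \cite{BN}.

\begin{lemma}\label{lem:sparse}
Every extreme point of $P(G)$ has at most $17N$ fractional coordinates.
\end{lemma}

\begin{proof}
Let $x$ be an extreme point and $F:=\{e:0<x_e<1\}$. A pair is \emph{tight} if its constraint holds with equality.
Let $\chi(A,B)\in\mathbb R^F$ be the incidence vector of the edges of $F$ between $A$ and $B$. The vectors of the tight pairs span $\mathbb R^F$.
Let $S$ be the span of the incidence vectors of the $N$ sets $\delta(v)\cap F$. We make two observations on a tight pair $(A,B)$.
By symmetry both also hold with $A$ and $B$ exchanged.
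\begin{itemize}
\item[(a)] If $|A|\ge2$, then $x(\{u\},B)\le1$ for all $u\in A$. This follows from the constraint for $(A\setminus\{u\},B)$.
\item[(b)] If $A=\{u\}$, then $\chi(A,B)\in S$. Indeed, $k\le x(\delta(u))\le x(A,B)+(n-1-|B|)=k$, so all edges from $u$ to ports
outside $B$ have value 1.
\end{itemize}

Fix a port $r$, and let $\mathcal T_r$ be the set of tight pairs $(A,B)$ with $r\in B$. We claim that their vectors span a space
of dimension at most $8(D-1)$ modulo $S$.

Write $(A,B)\preceq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Two pairs \emph{cross} if they are incomparable and $A\cap A'\ne\emptyset$.
If $X=(A,B)$ and $Z=(A',B')$ in $\mathcal T_r$ cross, then $X\wedge Z:=(A\cap A',B\cup B')$ and $X\vee Z:=(A\cup A',B\cap B')$ are pairs.
The right-hand sides of their constraints have the same sum as those of $X$ and $Z$, and no edge is counted more often for the new pairs
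than for the old. Hence both lie in $\mathcal T_r$, and $\chi(X)+\chi(Z)=\chi(X\wedge Z)+\chi(X\vee Z)$.

Let $\mathcal L$ be a maximal subfamily of $\mathcal T_r$ in which no two members cross. If $X\in\mathcal T_r$ crosses $Z\in\mathcal L$,
then every member of $\mathcal L$ that crosses $X\wedge Z$ or $X\vee Z$ also crosses $X$, while $Z$ crosses neither.
By induction on the number of members crossed, the vectors of $\mathcal L$ span those of $\mathcal T_r$.
This is the usual uncrossing argument \cite{Jain,FJW}. By (b) we may discard the members with $|A|=1$ or $|B|=1$.
Call the remaining family $\mathcal L'$. Its sets $A$ form a laminar family; let $U$ be their union.

By (a), each of these sets satisfies $x(A,\{r\})\le1$. So it contains at most one port $u$ with $x_{ur}>\frac12$, and at least half of its ports
have $x_{ur}\le\frac12$. The numbers $1-x_{ur}$, over all $u$ compatible with $r$, sum to at most $n-1-k=D-1$. Thus at most $2(D-1)$ such ports have
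$x_{ur}\le\frac12$. Since the maximal sets $A$ partition $U$, we get $|U|\le4(D-1)$.

There are at most $|U|$ distinct sets $A$. The members with a given $A$ form a chain. For consecutive members $(A,B)$ and $(A,B')$
with $B'\subsetneq B$, tightness gives $x(A,B\setminus B')=|B\setminus B'|\ge1$. Now fix $u\in U$. The members with $u\in A$ also form a chain,
so the differences $B\setminus B'$ that occur with $u\in A$ are disjoint subsets of the largest $B$ in this chain. By (a), the edges from $u$ to them have total
value at most 1. Summing over $u$ shows that there are at most $|U|$ differences. Hence $|\mathcal L'|\le2|U|\le8(D-1)$, as claimed.

Finally, choose $m$ tight pairs whose vectors form a basis of $\mathbb R^F/S$, each written with $|A|\le|B|$. Each has
$|A|+|B|-D=x(A,B)>0$, so it lies in $\mathcal T_r$ for $|B|\ge\frac{D+1}2$ ports $r$. The claim gives
$m\frac{D+1}{2}\le8(D-1)N$. Therefore $|F|\le N+m\le17N$.
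\end{proof}

\section{Rounding degree covers}\label{sec:round}

Turning a fractional subgraph of minimum degree $k-1$ into an integral one may incur a loss for parity reasons.
The loss is negligible if most ports have many edges with a little room in both directions.
For a uniformly scaled vector this is the idea of \cite{Nutov}. We need a version that tolerates exceptional ports.

For $z\in[0,1]^E$ put $\df(v):=\max\{0,\,k-1-z(\delta(v))\}$. Call $v$ \emph{loose} if
\[
\sum_{e\in\delta(v)}\min\bigl\{z_e,\,1-z_e,\,\tfrac2k\bigr\}\ \ge\ \df(v)+\tfrac34 .
\]

\begin{lemma}\label{lem:round}
Let $k\ge8$, and let $z\in[0,1]^E$ be supported on a spanning subgraph $H'$ of minimum degree at least $k-1$.
Let $W$ be a set of ports such that every odd circuit of edges with $0<z_e<1$ meets $W$ or contains two loose ports.
Then some $M\subseteq E(H')$ has minimum degree at least $k-1$, contains all edges with $z_e=1$, and satisfies
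\[
|M|\ \le\ z(E)+\sum_v\df(v)+|W|+\frac8k\sum_{e:z_e>0}(1-z_e).
\]
\end{lemma}

\begin{proof}
We work in the support $E_0$ of $z$. Put $b(v):=\min\{k-1,\deg_{E_0}(v)\}$ and $\beta(v):=\deg_{E_0}(v)-b(v)$.
Increase coordinates of $z$ in $E_0$, keeping them at most 1, until each port $v$ has fractional degree at least $b(v)$.
Then, for each $v\in W$, continue until it has fractional degree at least $b(v)+1$ or all its edges have value 1.
Call the result $z'$, and put $y:=1-z'$ on $E_0$ and $s(v):=\beta(v)-y(\delta(v))=z'(\delta(v))-b(v)\ge0$.

By Edmonds' theorem (see \cite[Chapter 33]{Schrijver}), the convex hull of the subsets of $E_0$ with degrees at most $\beta$ is described by
$0\le y\le1$, the degree bounds, and the inequalities
\begin{equation}\label{eq:blossom}
2\bigl(y(E_0[Q])+y(T)\bigr)\ \le\ \beta(Q)+|T|-1
\end{equation}
for all sets $Q$ of ports and all sets $T\subseteq\delta(Q)$ of edges leaving $Q$ with $\beta(Q)+|T|$ odd.
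We show that $(1-\frac8k)y$ lies in this hull. For $y$, the left-hand side of (\ref{eq:blossom}) equals $\beta(Q)+|T|-\Delta$, where
\[
\Delta\ :=\ s(Q)+y(\delta(Q)\setminus T)+\sum_{e\in T}(1-y_e)\ \ge\ 0 .
\]
So the scaled vector satisfies (\ref{eq:blossom}) if $\beta(Q)+|T|\ge\frac k8$. Otherwise we show that $y$ itself does.

Suppose first that the edges inside $Q$ with $0<y_e<1$ form a bipartite graph. By total unimodularity, the restriction of $y$ to $E_0[Q]\cup T$ is then a
convex combination of $0/1$-vectors that obey the degree bounds in $Q$. All of these satisfy (\ref{eq:blossom}).

Now suppose that these edges contain an odd circuit. Its edges also have $0<z_e<1$. If it contains some $v\in W$, then $\Delta\ge s(v)\ge1$.
If not, it contains two loose ports. Let $Q_1:=\{v\in Q:\beta(v)\ge1\}$, so $|Q_1|<\frac k8$. For a loose port $w$,
\[
z(\delta(w))-b(w)+\sum_{e=wv,\ v\notin Q_1}\min\{z_e,1-z_e\}\ \ge\ \tfrac34-\tfrac2k\cdot\tfrac k8\ =\ \tfrac12 .
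\]
Increasing a coordinate of $z$ does not decrease the left-hand side, so the same holds for $z'$. All edges at ports of $Q\setminus Q_1$ have $z'_e=1$.
Hence each of the two loose ports contributes at least $\frac12$ to $\Delta$, and (\ref{eq:blossom}) holds.

We obtain at least $(1-\frac8k)y(E_0)$ edges in the support of $y$ with degrees at most $\beta$. Delete them from $E_0$. The remaining set has degrees at least $b$
and at most $z'(E)+\frac8ky(E_0)$ edges. Add at most $k-1-b(v)$ further edges of $H'$ at each port $v$ to reach degree $k-1$.
These edges and the first increase of $z$ together cost at most $\df(v)$ for each $v$. The second increase costs at most $|W|$.
\end{proof}

\section{The algorithm}\label{sec:alg}

Fix the constants
\[
\theta:=10^{-5},\qquad K:=2000,\qquad g:=K/\theta+1 .
\]
The algorithm has a parameter $\alpha>0$. Constants hidden by $O(\cdot)$ are absolute; in particular they do not depend on $\alpha$ or $k$.
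We assume throughout that $\alpha$ is a sufficiently small constant and that $k$ is sufficiently large in terms of $\alpha$.

\head{Step 1}
Compute an extreme point $x$ of $P(G)$ with $x(E)=L$, and put $d(v):=x(\delta(v))$. An edge is \emph{small} if $0<x_e<\theta$, \emph{large} if
$x_e\ge\theta$, and a \emph{1-edge} if $x_e=1$. A large edge is \emph{medium} if $x_e\le1-\theta$.
Apply Proposition~\ref{prop:BN} with cost 0 on the large edges and cost 1 on all others. This gives a set $R$ that together with the large edges is
$k$-connected. By Lemma~\ref{lem:sparse}, $|R|\le23\cdot17\,\theta N\le0.004N$.

\head{Step 2}
For a port $c$, let $S(c)$ be the set of 1-edges from $c$ to ports $v$ with $d(v)\le2k$. If $L>0.505\,kN$, no port is \emph{eligible}. Otherwise $c$ is eligible if
it is incident to no edge of $R$ and to at most $K$ fractional edges, and $|S(c)|\ge\frac k2$.
Make each eligible port a \emph{pin} independently with probability $\alpha$. Let $\Pi$ be the set of pins.
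The current graph consists of the large edges, the edges of $R$, and the small edges not incident to a pin.

\head{Step 3}
For an eligible port $c$, let $q_c$ be the number of large edges at $c$ minus $\lfloor d(c)\rfloor$. Since $\theta K<1$, we have $0\le q_c\le K$.
One after the other, each pin $c$ makes $q_c$ independent uniform \emph{draws} from $S(c)$. A draw is \emph{void} if the other end of the edge is a pin or if $c$ has
drawn the edge before. Otherwise the edge is \emph{released}, and we delete it at once if the current graph stays $k$-connected.
Let $H'$ be the graph at the end of this step. The large edges at pins that were not released are called \emph{kept}.

\head{Step 4}
By $b$-matching, compute a smallest set $M\subseteq E(H')$ that contains all kept edges and has minimum degree at least $k-1$.
Delete edges outside $M$ from $H'$, one at a time, as long as this is possible without losing $k$-connectivity. Output the resulting graph $H$.

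\medskip
The running time is polynomial, and $H$ is always $k$-connected.

\begin{lemma}\label{lem:eligible}
If $L\le0.505\,kN$, then at least $0.88N$ ports are eligible.
\end{lemma}

\begin{proof}
At most $0.008N$ ports meet $R$, and at most $34N/K=0.017N$ ports have more than $K$ fractional edges. Every other port $c$ has at least $k-K$ 1-edges.
If $|S(c)|<\frac k2$, at least $\frac k4$ of them lead to ports $v$ with $d(v)>2k$. As $\sum_v(d(v)-k)\le0.01kN$, the values $d(v)$ of these ports sum to at most $0.02kN$.
So there are at most $0.08N$ such ports $c$.
\end{proof}

\begin{lemma}\label{lem:complete}
$\E|E(H)|\le\E|M|+N-\E|\Pi|+O(N/k)$.
\end{lemma}

\begin{proof}
Every edge of $H$ outside $M$ is critical at one of its ends. For each port $p$, at most one such edge is critical at $p$.
This follows from Lemma~\ref{lem:mader} if $p$ has degree more than $k$ in $H$, and from $\deg_M(p)\ge k-1$ otherwise.
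So at most $N-|\Pi|$ edges outside $M$ are critical at a port that is not a pin.

Any other edge of $H$ outside $M$ is incident to a pin $c$ and is not kept, so it was released by $c$. Its other end is not a pin.
It could not be deleted when it was drawn, and it was not critical at its other end then, as this would have persisted.
Hence it was critical at $c$ when it was drawn.

Before each of its draws, $c$ has degree at least $\lfloor d(c)\rfloor+1\ge k+1$, because other pins delete no edge at $c$.
By Lemma~\ref{lem:mader}, at most one edge is critical at $c$ at that time. Whatever happened before, the draw picks it with probability at most $\frac2k$.
There are at most $KN$ draws.
\end{proof}

\section{A fractional degree cover}\label{sec:frac}

In this section we assume $L\le0.505\,kN$ and construct a vector $z$ to which Lemma~\ref{lem:round} applies.
It must be 1 on the kept edges and 0 on the other edges at pins. So we raise the medium edges at the pins to 1, and we pay for this by lowering all medium edges
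by their expected increase. This is possible because their values are at least $\theta$. What remains are random errors of mean zero in the degrees.
Each port spreads its error over all its edges, and the errors that a port receives from its many neighbours nearly cancel.

\head{The change caused by one pin}
A port with very many medium edges could collect too large an error, so it first compensates locally.
If at least $g$ medium edges join a port $v$ to eligible ports, partition these edges into \emph{groups} of $v$, each of size between $g$ and $2g$.
An eligible port has no groups. Thus every edge lies in at most one group, and a group contains at most one edge at any eligible port.

For the analysis, let every eligible port make its $q_c$ draws, whether or not it is a pin. For eligible $c$, build $Y^c\in\mathbb R^E$ from the zero vector by two rules.
\begin{itemize}
\item[(Y1)] For each medium edge $e$ at $c$, add $1-x_e$ on $e$. If $e$ lies in a group $\Gamma$, subtract $(1-x_e)/(|\Gamma|-1)\le\theta/K$ on every other edge of $\Gamma$.
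\item[(Y2)] For each draw of $c$, void or not, subtract 1 on the edge drawn.
\end{itemize}
Let $\xi_v$ be 1 if $v$ is a pin and 0 otherwise. The random objects $(\xi_c,Y^c)$ are independent for different $c$, and $\xi_c$ is independent of $Y^c$.
Sums over $c$ range over the eligible ports. We have $\|Y^c\|_1\le3K$ and
\begin{equation}\label{eq:edgewise}
\sum_c\E|Y^c_e|\ =\ \begin{cases}O(1)&\text{if $e$ is medium,}\\ O(x_e/k)&\text{otherwise.}\end{cases}
\end{equation}
Let $\sm(v)$ be the total $x$-value of the small edges at $v$. The choice of $q_c$ gives $Y^c(\delta(c))\le\sm(c)$.

We say that $c$ \emph{touches} a port $v\ne c$ if $v$ has no groups and (Y1) changes an edge at $v$. A port is touched by at most $g+2gK$ ports.
For $v\neq c$, rule (Y1) contributes to $Y^c(\delta(v))$ a number in $[-\theta,1]$ if $c$ touches $v$, and 0 otherwise. The contribution can be positive only if $cv$ is a medium edge.

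A \emph{hit} on $v$ is a pin that touches $v$, or a draw by a pin $c\ne v$ of the edge $cv$. Two hits form a \emph{collision} unless they are touches by the same pin.
A port $v$ can be hit by draws from at most $2k$ ports, and a given draw hits it with probability at most $\frac2k$. It follows that for any ports $u$ and $v$:
\begin{itemize}
\item[(H1)] The expected number of hits on $v$ is $O(\alpha)$.
\item[(H2)] The expected number of collisions among the hits on $u$ and $v$ is $O(\alpha^2+\frac1k)$.
\end{itemize}
In (H2), hits from different pins contribute $O(\alpha^2)$ by independence. A touch and a draw from the same pin contribute $O(1)\cdot O(\frac1k)$, and two draws from the
same pin contribute $O(k)\cdot O(\frac1{k^2})$.

\head{The vector}
Define
\[
\eta(v)\ :=\ \sum_{c\ne v}\Bigl(\xi_cY^c(\delta(v))-\alpha\,\E Y^c(\delta(v))\Bigr),\qquad \zeta(v)\ :=\ \eta(v)-\xi_v .
\]
Up to an error $O(\alpha)$, the number $\eta(v)$ is a sum over the hits on $v$, in which a draw counts $-1$ and a touch counts between $-\theta$ and 1.
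In particular $\E|\eta(v)|=O(\alpha)$. Fewer than $g$ terms are positive, so $\eta(v)\le g$.

For an edge $e=uv$ let $\alpha_e:=\alpha$ if both ends are eligible, and $\alpha_e:=0$ otherwise. Put
\begin{equation}\label{eq:ztilde}
\tilde z_e\ :=\ x_e+\sum_c\bigl(\xi_cY^c_e-\alpha\,\E Y^c_e\bigr)-\frac{x_e}{k}\bigl(1+\alpha_e+\zeta(u)+\zeta(v)\bigr).
\end{equation}
The last term scales $x$ by about $1-\frac1k$, spreads the errors $\eta$, and undoes the scaling at the pins.
If $e$ is incident to a pin, let $z_e:=1$ if $e$ is kept and $z_e:=0$ otherwise. For all other edges let $z_e$ be the point of $[0,1]$ nearest to $\tilde z_e$.
Then $z$ is supported on $H'$, and $\df(c)=0$ for every pin $c$.

If $e=uv$ is not medium and neither end is a pin, then (\ref{eq:edgewise}) gives
\begin{equation}\label{eq:plain}
\tilde z_e=x_e\Bigl(1-\frac{t_e}{k}\Bigr),\qquad\text{where }t_e=1+\eta(u)+\eta(v)+O(\alpha)\ \le\ 2g+2 .
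\end{equation}

\begin{lemma}\label{lem:ztilde}
We have $\E\,\tilde z(E)\le L-(1-\alpha)\frac Lk$ and
\[
\E\sum_{v\notin\Pi}\max\{0,\,k-1-\tilde z(\delta(v))\}\ \le\ 34\alpha\theta N+O(N/\sqrt k).
\]
\end{lemma}

\begin{proof}
The expectation of $\zeta(v)$ is $-\alpha$ if $v$ is eligible and 0 otherwise. Hence $\E\tilde z_e\le x_e(1-\frac{1-\alpha}k)$, which is the first claim.

For the second, put $\varphi(v):=\frac1k\sum_wx_{vw}(\zeta(w)-\E\zeta(w))$. Sum (\ref{eq:ztilde}) over the edges at a port $v\notin\Pi$.
For each edge $e=vw$ we have $\alpha_e+\E\zeta(w)\le0$. Therefore
\[
\tilde z(\delta(v))\ \ge\ d(v)+\eta(v)-\frac{d(v)}k\bigl(1+\eta(v)\bigr)-\alpha\,\sm(v)-\varphi(v).
\]
The first three terms equal $k-1+(d(v)-k)\bigl(1-\frac{1+\eta(v)}k\bigr)$, which is at least $k-1$. By Lemma~\ref{lem:sparse}, $\sum_v\sm(v)\le34\theta N$.

It remains to bound $\varphi$. We have $k\varphi(v)=\sum_c(Z_c-\E Z_c)$ with the independent variables
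\[
Z_c\ :=\ \xi_c\Bigl(\sum_{w\ne c}x_{vw}Y^c(\delta(w))-x_{vc}\Bigr).
\]
They satisfy $|Z_c|=O(1)$ and, by (H1), $\sum_c\E|Z_c|=O(d(v))$. So the variance of $k\varphi(v)$ is $O(d(v))$, and $\E|\varphi(v)|=O(\sqrt{d(v)}/k)$.
Finally, $\sum_v\sqrt{d(v)}\le\sqrt{2LN}=O(N\sqrt k)$.
\end{proof}

\begin{lemma}\label{lem:error}
$\E\|z-\tilde z\|_1\le34\alpha\theta N+O(\alpha^2+\frac1k)N$.
\end{lemma}

\begin{proof}
We distinguish three kinds of edges.

\case{Case 1} edges at a pin.

Condition on an eligible port $c$ being a pin, and let $e=cv$ range over $\delta(c)$. The number $x_e+Y^c_e$ differs from $z_e$ for only two reasons.
First, a fractional edge that is not medium causes an error of at most $\theta$. Second, each void draw causes an error of 1, and the expected number of void draws of $c$ is $O(\alpha+\frac1k)$.

By (\ref{eq:edgewise}), the other terms of the sum in (\ref{eq:ztilde}) have total expected absolute value $O(\alpha\,d(c)/k)$.
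As $\xi_c=1$, the last term of (\ref{eq:ztilde}) has absolute value $\frac{x_e}k|\alpha_e+\eta(c)+\eta(v)-\xi_v|$, with expectation at most
$\frac{x_e}k\bigl(O(\alpha)+\E|Y^c(\delta(v))|\bigr)$. Over $\delta(c)$ this sums to $O(\alpha\,d(c)/k+\frac1k)$.

Multiply by $\alpha$ and sum over $c$. Fractional edges have at most $34N$ ends, so the total is at most $34\alpha\theta N+O(\alpha^2+\frac1k)N$.

\case{Case 2} medium edges $e=uv$ with no pin as an end.

Unless two pins lower $e$ by (Y1), which has probability $O(\alpha^2)$, the first two terms of (\ref{eq:ztilde}) sum to a number in $[\frac34\theta,1-\frac34\theta]$.
That sum is always $O(1)$ in absolute value, and the last term has expected absolute value $O(\frac1k)$. So each of these at most $17N$ edges contributes $O(\alpha^2+\frac1k)$.

\case{Case 3} other edges $e=uv$ with no pin as an end.

By (\ref{eq:plain}), the error is $\frac{x_e}k\max\{0,-t_e\}$. Suppose first that there is no collision among the hits on $u$ and $v$. Then there is no hit, or all hits are touches by one pin,
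or the only hit is a draw. In the first two cases $t_e>0$. The third has probability $O(\alpha)$ and gives $t_e\ge-O(\alpha)$.
If there is a collision, then $-t_e$ is at most the number of hits, which is at most twice the number of collisions.
By (H2), the expected error is $\frac{x_e}kO(\alpha^2+\frac1k)$. Summing over $e$ and using $L/k=O(N)$ completes the proof.
\end{proof}

Each edge has two ends, so Lemmas~\ref{lem:ztilde} and~\ref{lem:error} give
\begin{equation}\label{eq:def}
\E\sum_v\df(v)\ \le\ 102\alpha\theta N+O(\alpha^2+k^{-1/2})N .
\end{equation}

\begin{lemma}\label{lem:W}
There is a set $W$ as required in Lemma~\ref{lem:round} with
\[
\E|W|\ \le\ 1020\alpha\theta N+O(\alpha^2+k^{-1/2})N .
\]
\end{lemma}

\begin{proof}
Call a port \emph{quiet} if it is neither a pin nor hit. Let $W$ consist of the ports $v\notin\Pi$ with at least one of the following properties.
\begin{itemize}
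\item[(W1)] There are at least two hits on $v$.
\item[(W2)] A fractional edge of $x$ joins $v$ to another port, and both are hit by a draw.
\item[(W3)] The edges from $v$ to ports that are not quiet have $x$-value more than $d(v)/10$.
\item[(W4)] $\df(v)>\frac1{10}$.
\end{itemize}
By (H2) and Lemma~\ref{lem:sparse}, the expected number of ports with (W1) or (W2) is $O(\alpha^2+\frac1k)N$.

For (W3), let each pin $c$ contribute $x_{vc}$, plus $x_{vw}$ for each of its hits on a port $w$. These contributions are independent and $O(1)$, and their sum bounds the value in (W3).
The sum has mean $O(\alpha)d(v)\le d(v)/20$ and variance $O(d(v))$. By Chebyshev's inequality, (W3) has probability $O(\frac1k)$.
For (W4) use (\ref{eq:def}). This proves the bound on $\E|W|$.

Next let $v\notin\Pi\cup W$ be a port that is not hit by a draw. We show that $v$ is loose. It has at most one hit, so $-\theta-O(\alpha)\le\eta(v)\le1+O(\alpha)$.
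Consider an edge $e=vw$ with $w$ quiet; then $\eta(w)=O(\alpha)$. If $e$ is not medium, then $t_e\ge0.95$ in (\ref{eq:plain}).
If $e$ is medium, then at most one pin lowers it, since such a pin touches $v$ or $w$, and so $\frac\theta2\le z_e\le1-\frac\theta2$.
In both cases $\min\{z_e,1-z_e,\frac2k\}\ge0.95\,x_e/k$. As (W3) and (W4) fail, these terms sum to at least $0.95\cdot0.9\ge\df(v)+\frac34$.

Finally, consider an odd circuit of edges with $0<z_e<1$ that avoids $W$. It contains no pin. Each of its ports is loose, or has exactly one hit, which is a draw.
Two ports of the second kind cannot be consecutive. Indeed, as (W2) fails, they would be joined by a 1-edge $e$, and (\ref{eq:plain}) would give $t_e=-1+O(\alpha)<0$ and $z_e=1$.
So more than half of the ports of the circuit are loose, and these are at least two.
\end{proof}

\section{The approximation ratio}

\begin{theorem}\label{thm:main}
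There are absolute constants $\gamma>0$ and $k_0$ and a randomized polynomial-time algorithm with the following property.
Given $k\ge k_0$ and a simple $k$-connected graph or digraph $G$, it returns a $k$-connected spanning subgraph $H$ with
\[
\E|E(H)|\ \le\ \Bigl(1+\frac{1-\gamma}{k}\Bigr)L\ \le\ \Bigl(1+\frac{1-\gamma}{k}\Bigr)\opt(G).
\]
\end{theorem}

\begin{proof}
We run the algorithm of Section~\ref{sec:alg} and put $\gamma:=\alpha/2\le0.01$.

Suppose first that $L>0.505\,kN$, so that there are no pins. For $z:=(1-\frac1k)x$ every port has $\df(v)=0$ and is loose.
Lemma~\ref{lem:round} with $W=\emptyset$ and Lemma~\ref{lem:sparse} give $|M|\le L-\frac Lk+\frac8k(17N+\frac Lk)$. By Lemma~\ref{lem:complete},
\[
\E|E(H)|\ \le\ L-\frac Lk+N+O\Bigl(\frac L{k^2}\Bigr)\ \le\ \Bigl(1+\frac{0.99}k\Bigr)L .
\]

Now let $L\le0.505\,kN$. Apply Lemma~\ref{lem:round} to the vector $z$ of Section~\ref{sec:frac} and the set $W$ of Lemma~\ref{lem:W}.
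The set it yields contains all kept edges, so $M$ is no larger. By Lemma~\ref{lem:sparse} and (\ref{eq:plain}), $\sum_{e:z_e>0}(1-z_e)=O(N)$.
Lemmas~\ref{lem:ztilde}, \ref{lem:error} and~\ref{lem:W} and inequality (\ref{eq:def}) therefore give
\[
\E|M|\ \le\ L-\frac Lk+\alpha\frac Lk+(34+102+1020)\,\alpha\theta N+O(\alpha^2+k^{-1/2})N .
\]
We have $L/k\le0.505N$ and $1156\,\theta<0.02$, while $\E|\Pi|\ge0.88\,\alpha N$ by Lemma~\ref{lem:eligible}. So Lemma~\ref{lem:complete} yields
\[
\E|E(H)|\ \le\ L-\frac Lk+N-0.35\,\alpha N+O(\alpha^2+k^{-1/2})N .
\]
Choose first $\alpha$ and then $k_0$ so that the last term is at most $0.1\,\alpha N$. With $N\le2L/k$ from (\ref{eq:L}) we conclude
\[
\E|E(H)|\ \le\ L-\frac Lk+\Bigl(1-\frac\alpha4\Bigr)\frac{2L}k\ =\ \Bigl(1+\frac{1-\gamma}k\Bigr)L. \qedhere
\]
\end{proof}

Since $|E(H)|\ge L$ always holds, Markov's inequality shows that one run achieves the ratio $1+\frac{1-\gamma/2}k$ with probability at least $\gamma/2$.
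The best of $O(n)$ runs therefore achieves it with probability at least $1-2^{-n}$.

\section*{Appendix: a lower bound for the relaxation}

We show that the ratio $\opt(G)/L$ can be $1+\frac1{2k}-O(k^{-2})$. So the constant $\gamma$ in Theorem~\ref{thm:main} cannot exceed $\frac12$ as long as $L$ is the lower bound.
We do not know whether $\frac12$ can be approached.

Let $k\ge4$ and $m:=k-1$. Let $G_0$ consist of two copies of $K_{m,m}$, with sides $P_1,Q_1$ and $P_2,Q_2$, and a perfect matching between $Q_1$ and $Q_2$.
Put $P:=P_1\cup P_2$. Obtain $G$ by adding a circuit $C$ that visits all of $P_1$ and then all of $P_2$. Let $x$ be 1 on $G_0$ and $\frac12$ on $C$, so $x(E)=2mk$.

For $p\in P_1$, the graph $G_0-p$ is $m$-connected. To see this, delete fewer than $m$ further vertices. The second copy stays connected. If all of $P_1\setminus\{p\}$ is deleted, then all matching edges survive.
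Otherwise the rest of the first copy is connected and some matching edge survives. The same holds for $p\in P_2$, and it follows that $G_0$ is $m$-connected too.

To verify $x\in P(G)$, let $(A,B)$ be a pair and $S:=V(G)\setminus(A\cup B)$. We need $|S|+x(A,B)\ge k$.
Suppose that one side, say $A$, misses $P$, and take $q\in A$. Each of the $m$ neighbours of $q$ in $P$ contributes 1.
A further 1 is contributed by the matching partner of $q$ or, if that lies in $A$, by its neighbours in $P$.
Now suppose that both sides meet $P$. If $S$ contains some $p\in P$, use that $G_0-p$ is $m$-connected. Otherwise use that $G_0$ is $m$-connected and that two edges of $C$ join $A$ and $B$.

Every $k$-connected spanning subgraph contains $G_0$, because the vertices of $Q_1\cup Q_2$ have degree $k$ in $G$. It stays connected when $Q_i$ is deleted, so it omits at most one of the $m+1$ edges
of $C$ incident to $P_i$. Hence it has at least $2m-2$ edges of $C$, while $x(E(C))=m$. Thus
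\[
\frac{\opt(G)}{L}\ \ge\ \frac{2mk+m-2}{2mk}\ =\ 1+\frac{k-3}{2k(k-1)} .
\]

\end{document}
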